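# The optimal approximation of positive semidefinite permanents from one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anari and Ebrahimnejad proved that a concave program with value $\log\widehat P(A)$ approximates the permanent of an $n\times n$ positive semidefinite matrix: $e^{-\gamma n}\widehat P(A)\le\operatorname{per}A\le\widehat P(A)$. Their proof uses the Gibbs variational principle and a complex maximum-entropy theorem. We give a shorter proof that uses no entropy. Substituting the first-order condition of the program into Wick's integral gives

$$\operatorname{per}A=\widehat P(A)\;\mathbb E\prod_{i=1}^nY_ie^{1-Y_i},$$

where each $Y_i$ is exponential with mean one. The upper bound is then $ye^{1-y}\le1$, and the lower bound is Jensen's inequality. We also prove the algorithmic half of the theorem directly, by a coordinate iteration in rational arithmetic.

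## 1. Introduction

Let $A\succeq0$ be an $n\times n$ Hermitian matrix of rank $d$. Write $A=VV^*$, where $V\in\mathbb C^{n\times d}$ has rows $v_1^*,\dots,v_n^*$, so that $A_{ij}=v_i^*v_j$. If some $A_{ii}=0$, then $v_i=0$ and $\operatorname{per}A=0$. In that case we set $\widehat P(A)=0$, and the theorem below is trivial. From now on all $v_i\neq0$. For Hermitian $d\times d$ matrices $X\succ0$, put

$$\phi(X)=\sum_{i=1}^n\log(v_i^*Xv_i)+\log\det X-\operatorname{tr}X+d,\qquad \widehat P(A)=\max_{X\succ0}e^{\phi(X)}.$$

Let $\gamma$ be the Euler–Mascheroni constant.

**Theorem 1** (Anari and Ebrahimnejad [1]).

(a) $e^{-\gamma n}\widehat P(A)\le\operatorname{per}A\le\widehat P(A)$.

(b) Let $0<\varepsilon\le1$, and let the entries of $A$ have rational real and imaginary parts. A deterministic algorithm, running in time polynomial in the size of $A$ and in $\log(1/\varepsilon)$, finds a rational $Q$ with $\widehat P(A)\le Q\le e^{\varepsilon n}\widehat P(A)$. Consequently,

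$$e^{-(\gamma+\varepsilon)n}Q\le\operatorname{per}A\le Q.$$

### Previous results

Anari, Gurvits, Oveis Gharan and Saberi [2] obtained the approximation factor $e^{(1+\gamma)n}$. Yuan and Parrilo [3] related the problem to maximizing products of linear forms. Ebrahimnejad, Nagda and Oveis Gharan [4] obtained $e^{(0.9999+\gamma)n}$ and proved that the factor $e^{(\gamma-\varepsilon)n}$ is NP-hard to achieve. The constant in Theorem 1 is therefore optimal unless P = NP.

The proof in [1] is the only earlier proof of Theorem 1 that I know of. It uses the Gibbs variational principle to write $\log\operatorname{per}A$ as a supremum over probability densities. It bounds the entropy of an arbitrary density by a complex maximum-entropy inequality. That inequality is deduced from the real maximum-entropy theorem by means of an augmented covariance matrix and a Schur complement. Part (b) is obtained by appeal to ellipsoid or interior-point methods, together with perturbation bounds for a numerically computed $V$.

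### What is new

The theorem is that of [1]. The contribution here is a simpler proof of each part.

1. **Both inequalities in (a) follow from one identity,** equation (4) below. Differential entropy, the Gibbs principle and its admissibility conditions, and both maximum-entropy theorems disappear. They are replaced by one substitution and the scalar inequality $ye^{1-y}\le1$.
2. **Part (b) follows from an explicit iteration** of $O(n\log(2n/\varepsilon))$ steps, each of which moves one coordinate to the vertex of a parabola. It never computes $V$ and uses no general result on convex programming. The only algorithmic fact we quote is that exact Gaussian elimination takes polynomial time [5].

No lemma of [1] is assumed.

### Credit for the ingredients

Wick's formula is classical, and the use of Jensen's inequality to produce $\gamma$ appears in [2]. Our lower bound is in substance the Gaussian trial computation of [1]. Zhang [6] also uses such a change of covariance, for a different lower bound. The first-order condition (2) appears in [1], where it serves only to locate the optimizer for the algorithm.

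Chakhmakhchyan, Cerf and García-Patrón [7], building on [8], wrote $\operatorname{per}A$ as a multiple of a Gaussian average of $\prod_i|\beta_i|^2e^{-|\beta_i|^2}$, and bounded this product by $e^{-n}$. They rescale $A$ by a scalar and obtain additive estimates and spectral bounds. Identity (4) can be read as their formula for a diagonal rescaling of $A$. The new observation is that the maximizer of $\phi$ supplies a rescaling for which every $|\beta_i|^2$ has mean one and the resulting upper bound is exactly $\widehat P(A)$.

The iteration in Section 3 is in the spirit of coordinate ascent for D-optimal design, as analysed by Khachiyan [9].

## 2. Proof of Theorem 1(a)

### Two classical Gaussian facts

For $X\succ0$, let $\mathcal{CN}(X)$ be the law on $\mathbb C^d$ with density $e^{-z^*X^{-1}z}/(\pi^d\det X)$. If $Z\sim\mathcal{CN}(X)$ and $v\neq0$, then $v^*Z$ is a circular complex Gaussian of variance $v^*Xv$. Hence $Y=|v^*Z|^2/(v^*Xv)$ has density $e^{-y}$ on $(0,\infty)$, and

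$$\mathbb E\,Y=1,\qquad \mathbb E\log Y=\Gamma'(1)=-\gamma.$$

The second fact is Wick's formula:

$$\operatorname{per}A=\frac1{\pi^d}\int_{\mathbb C^d}\prod_{i=1}^n|v_i^*z|^2\;e^{-z^*z}\,dz.\tag{1}$$

It is the case $u_i=w_i=v_i$ of the identity $\mathbb E\prod_i(u_i^*G)(G^*w_i)=\operatorname{per}(u_i^*w_j)_{i,j}$, where $G\sim\mathcal{CN}(I)$. To check this identity, note that both sides are conjugate-linear in each $u_i$ and linear in each $w_j$. So we may take all of them to be standard basis vectors, the $k$th occurring $\alpha_k$ times among the $u_i$ and $\beta_k$ times among the $w_j$. The left side is then $\prod_k\mathbb E\,G_k^{\alpha_k}\overline{G_k}^{\,\beta_k}$. By polar coordinates, this is $\prod_k\alpha_k!$ if $\alpha=\beta$ and $0$ otherwise. The right side counts the permutations $\sigma$ with $u_i=w_{\sigma(i)}$ for all $i$, which is the same number.

### The proof

**Step 1: differentiate at the maximum.** If $X\succ0$ has eigenvalues $\lambda_j$, then $v_i^*Xv_i\le A_{ii}\prod_j(1+\lambda_j)$. Therefore

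$$\phi(X)\le\text{const}+\sum_{j=1}^d\big(n\log(1+\lambda_j)+\log\lambda_j-\lambda_j\big).$$

Each summand is bounded above and tends to $-\infty$ as $\lambda_j\to0$ or $\lambda_j\to\infty$. So $\phi$ has a maximizer $X\succ0$. Put $a_i=v_i^*Xv_i$. The gradient of $\phi$ vanishes at $X$, that is,

$$I=X^{-1}+\sum_{i=1}^n\frac{v_iv_i^*}{a_i}.\tag{2}$$

Multiplying by $X$ and taking traces gives $\operatorname{tr}X=d+n$. Hence

$$\widehat P(A)=e^{-n}\,a_1\cdots a_n\det X.\tag{3}$$

**Step 2: substitute.** Put $y_i=|v_i^*z|^2/a_i$. By (2), $z^*z=z^*X^{-1}z+\sum_iy_i$. Insert this in (1) and use (3):

$$\operatorname{per}A=\frac1{\pi^d}\int_{\mathbb C^d}\prod_{i=1}^n\big(a_iy_ie^{-y_i}\big)\,e^{-z^*X^{-1}z}\,dz=\widehat P(A)\;\mathbb E\prod_{i=1}^nY_ie^{1-Y_i}.\tag{4}$$

Here $Z\sim\mathcal{CN}(X)$, and each $Y_i=|v_i^*Z|^2/a_i$ is exponential with mean one.

**Step 3: read off both bounds.** Since $ye^{1-y}\le1$ for $y\ge0$, the expectation in (4) is at most $1$. By Jensen's inequality, it is at least

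$$\exp\Big(\sum_{i=1}^n\mathbb E\,[\log Y_i+1-Y_i]\Big)=e^{-\gamma n}.$$

No independence of the $Y_i$ is needed. This proves (a). ∎

## 3. Proof of Theorem 1(b)

One could now finish as in [1], by applying general convex programming to $\phi$. We give a direct argument instead. Equation (2) suggests searching only for the $n$ numbers $t_i=1/a_i$.

For $t\in(0,\infty)^n$, let $T=\operatorname{diag}(t)$ and

$$B=I-V^*TV=I-\sum_it_iv_iv_i^*.$$

Call $t$ *feasible* if $B\succ0$. For feasible $t$, define

$$p(t)=t_1\cdots t_n\det B,\qquad m_i=t_i\,v_i^*B^{-1}v_i>0,\qquad r=\max_i\frac{(m_i-1)^2}{m_i}.$$

We have $\det B=\det(I-TVV^*)$, and multiplying out shows that $(I-TA)^{-1}=I+TVB^{-1}V^*$. So these quantities can be computed from $A$ without knowing $V$:

$$p(t)=t_1\cdots t_n\det(I-TA),\qquad m_i=\big[(I-TA)^{-1}\big]_{ii}-1.\tag{5}$$

We estimate $\widehat P(A)$ by $e^{-n}/p(t)$. The logarithmic error is

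$$\Delta=-n-\log p(t)-\log\widehat P(A).$$

Let $\psi(y)=y-1-\log y$. Since $1-1/y\le\log y\le y-1$, we have $0\le\psi(y)\le(y-1)^2/y$ for $y>0$.

**Lemma 2.** For every feasible $t$, we have $0\le\Delta\le\sum_i\psi(m_i)\le nr$.

*Proof.* Take any $X\succ0$, and let $\mu_1,\dots,\mu_d>0$ be the eigenvalues of $B^{1/2}XB^{1/2}$. Their sum is $\operatorname{tr}X-\sum_it_iv_i^*Xv_i$, and their product is $\det B\det X$. Therefore

$$-n-\log p(t)-\phi(X)=\sum_{i=1}^n\psi(t_iv_i^*Xv_i)+\sum_{j=1}^d\psi(\mu_j).$$

The minimum of the left side over $X$ is $\Delta$. The right side is always nonnegative, and at $X=B^{-1}$ it equals $\sum_i\psi(m_i)\le nr$. ∎

**The algorithm.** Let $b$ be the least integer for which $\delta=2^{-b}\le\varepsilon/2$.

1. Start with $t_i=1/(2nA_{ii})$ for all $i$.
2. While $r>\delta$, choose an index $i$ attaining the maximum in the definition of $r$. Replace $t_i$ by $t_i(1+m_i)/(2m_i)$, rounded down to $b+3$ significant binary digits.
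3. Output $Q=c^n/p(t)$, where $c$ is a rational number in $[e^{-1},e^{\delta-1}]$ obtained by truncating the series for $e^{-1}$.

We check below that $t$ stays feasible. When the algorithm stops, Lemma 2 then gives $0\le\Delta\le\delta n$. Hence $\widehat P(A)\le Q\le e^{2\delta n}\widehat P(A)\le e^{\varepsilon n}\widehat P(A)$, as required.

**The starting point.** Initially $\sum_it_iv_iv_i^*$ has trace $1/2$, so $\frac12I\preceq B\preceq I$. Thus $t$ is feasible and $1/(2n)\le m_i\le1$. This gives $\psi(m_i)\le\log(2n)$, so $\Delta\le n\log(2n)$.

**One step.** Multiplying $t_i$ by $s$ replaces $B$ by $B'=B-(s-1)t_iv_iv_i^*$. The matrix $B^{-1/2}B'B^{-1/2}$ has one eigenvalue $1+m_i-sm_i$, and its other eigenvalues are $1$. So $p(t)$ is multiplied by $s(1+m_i-sm_i)$.

The algorithm takes the vertex of this parabola, up to rounding:

$$s=(1-\eta)\frac{1+m_i}{2m_i},\qquad0\le\eta\le\delta/4.$$

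Then $1+m_i-sm_i=(1+\eta)(1+m_i)/2>0$, so the new point is feasible. Since $\eta^2\le\delta/16\le\min(1,r)/16$, the value $p(t)$ grows by the factor

$$(1-\eta^2)\frac{(1+m_i)^2}{4m_i}=(1-\eta^2)\Big(1+\frac r4\Big)\ge1+\frac r8.$$

Therefore $\Delta$ decreases by at least $\log(1+r/8)\ge r/(8+r)\ge\min(1,r)/9$.

**The number of steps.** At the start of each step, $r>\delta$ and $r\ge\Delta/n$. Also, $\Delta$ is never negative.

- While $\Delta>n$, each step lowers $\Delta$ by at least $1/9$. There are at most $9n\log(2n)$ such steps.
- While $\delta n<\Delta\le n$, each step multiplies $\Delta$ by at most $1-1/(9n)$. There are at most $1+9n\log(1/\delta)$ such steps.
- Once $\Delta\le\delta n$, each step lowers $\Delta$ by at least $\delta/9$. There are at most $9n$ such steps.

The total is $O(n\log(2n/\varepsilon))$.

**Bit complexity.** Each $t_i$ either has its initial value or has at most $b+3$ significant binary digits. Feasibility gives $t_iA_{ii}<1$. Every step has $s\ge1/4$, so after $k$ steps $t_iA_{ii}\ge4^{-k}/(2n)$. Thus all the $t_i$ have polynomial bit length throughout. The quantities in (5) are then computed exactly, in polynomial time, by Gaussian elimination [5]. This proves (b). ∎

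**Remark.** The vector $t$ is feasible exactly when $D=T^{-1}$ satisfies $D\succ A$, and then $p(t)=\det(D-A)/(\det D)^2$. By (2), the point $t_i=1/a_i$ is feasible and has every $m_i=1$. Lemma 2 therefore gives

$$\widehat P(A)=e^{-n}\min\left\{\frac{(\det D)^2}{\det(D-A)}\;:\;D\text{ diagonal},\ D\succ A\right\}.$$

In particular, $\widehat P(A)$ does not depend on the choice of $V$. Restricting $D$ to multiples of the identity recovers the upper bound on $\operatorname{per}A$ in [7, Appendix B].
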